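\documentclass[10pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\G{\mathrm G_2}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\I{\mathrm i}
\def\cH{\mathcal H}
\def\cU{\mathcal U}
\def\cS{\mathcal S}
\def\cZ{\mathcal Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\parskip2pt

\title{An Inhomogeneous Nearly $\mathrm G_2$-metric on the Berger Space\\ by a Degree Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
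Salamon and Singhal have shown, with the help of a computer, that the Berger space $\SO(5)/\SO(3)$ carries an inhomogeneous nearly parallel $\G$-structure invariant under $\SO(4)$. We prove their theorem without any numerical computation. We let the slope of the singular orbits vary over the real interval $(1,3]$, and single out the solutions for which five angles, whose sum is $\pi/2$, are all positive. These solutions form an isolated compact set that contains the homogeneous structure and stays away from slope $1$. Their degree is therefore zero, and the infinitesimal rigidity of the homogeneous structure forces a second solution.
\end{abstract}

\tableofcontents

\section{Introduction}

A positive three-form $\varphi$ on a seven-manifold is nearly parallel if
\[
d\varphi=\lambda*_\varphi\varphi
\]
for a constant $\lambda\ne0$. Its metric is then Einstein with positive scalar curvature. The holonomy of the metric cone lies in $\mathrm{Spin}(7)$, and the structure is called proper when it equals $\mathrm{Spin}(7)$ \cite{Bar93,FKMS97}. The classical proper examples are homogeneous or are obtained by squashing a $3$-Sasakian manifold \cite{FKMS97}. Further examples, obtained by gluing, have recently been announced by Zhou \cite{Zho26}.

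Cohomogeneity one has long been a source of inhomogeneous Einstein metrics, notably in the work of B\"ohm \cite{Boh98} and of Foscolo--Haskins \cite{FH17} on nearly K\"ahler six-manifolds. Salamon--Singhal \cite{SS26} applied it to the Berger space $\SO(5)/\SO(3)$, on which $\SO(4)$ acts with cohomogeneity one. The purpose of this article is to give a simpler proof of their main result.

\medskip\noindent
\textbf{Theorem \ref{thm:main}} \textit{The Berger space $\SO(5)/\SO(3)$ admits a smooth complete nearly parallel $\G$-structure that is invariant under the cohomogeneity-one action of $\SO(4)$ and whose metric is not homogeneous.}

\medskip
In \cite{SS26} the problem is reduced to finding a zero of a shooting map in four variables. The zero is located numerically. It is then certified by a Taylor expansion of degree $24$ with interval error bounds, a validated integration of the flow and its linearisation, and the Krawczyk test. We know of no other proof.

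We use essentially the same shooting map, but deduce the existence of a new zero from the known one, which is the homogeneous structure. The circles that collapse at the two singular orbits have slopes $(3,1)$ and $(1,3)$. The differential equations still make sense when $3$ is replaced by a real number $r$, although the solutions then need not define a manifold. The argument has three steps.
\begin{enumerate}
\item Each principal orbit determines five angles with sum $\pi/2$, and for the homogeneous structure they are all positive. Two maximum principles show that positivity persists as the solution and $r\in(1,3]$ vary.
\item Positivity bounds the initial data. It follows that the positive solutions form a compact set, and that there are none for $r$ close to $1$. The degree of the shooting map on the positive solutions is thus zero.
\item By a theorem of Alexandrov--Semmelmann \cite{AS12}, the homogeneous solution is a non-degenerate zero. So it is not the only one.
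\end{enumerate}

The invariant ansatz, the three-parameter family of local solutions for $r=3$ and the choice of reflection are due to \cite{SS26}. We derive what we need of them afresh, and assume no result from that paper. Closing up a solution by reflection goes back to \cite{Boh98,FH17}, as does the use of the orbit of maximal volume. The Hamiltonian form of the equations follows Hitchin \cite{Hit01}. Degree theory has been applied to Einstein metrics and solitons by Buttsworth \cite{But17} and Bamler--Chen \cite{BC23}, among others. Varying $r$ is analogous to varying the cone angle of Hitchin's orbifold metrics, as in \cite{AL13}. The new ingredients are the five angles and the estimates that they yield. We do not consider the sine cone desingularisation in \cite{SS26}, which is an independent result.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} records the group diagram of the Berger space and the facts that we quote about its homogeneous metric. In Section~\ref{sec:regular} we write the equations as a polynomial system and prove the four identities on which the estimates rest. Section~\ref{sec:singular} constructs the local solutions with slope $(r,1)$, and shows that they are smooth when $r=3$. The three steps above are carried out in Section~\ref{sec:compact}.

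\section{Preliminaries}\label{sec:prelim}

\subsection{Nearly parallel $\G$-structures}

We scale so that $d\varphi=*\varphi$, which gives $\Ric=\frac38g$. A family $(\omega,\Omega)$ of $\mathrm{SU}(3)$-structures on a six-manifold, with metrics $g_t$, defines a $\G$-structure
\[
\varphi=dt\wedge\omega+\re\Omega,\qquad *\varphi=\tfrac12\omega^2-dt\wedge\im\Omega,\qquad g=dt^2+g_t.
\]
It is nearly parallel precisely when \cite{FIMU08}
\begin{equation}\label{eq:np}
d\re\Omega=\tfrac12\omega^2,\qquad \partial_t\re\Omega=d\omega-\im\Omega .
\end{equation}
In that case the shape operator $L=\frac12g_t^{-1}\dot g_t$ satisfies the Riccati equation
\begin{equation}\label{eq:riccati}
(\tr L)^{\textstyle\cdot}=-|L|^2-\tfrac38 .
\end{equation}
If $\tr L$ depends only on $t$, the inequality $|L|^2\ge\frac16(\tr L)^2$ shows that the $t$-interval has length at most $4\pi$.

\subsection{The Berger space and its group diagram}

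Let $M=\SO(5)/\SO(3)$, and let $G=\Sp(1)\times\Sp(1)$ act on $M$ through $\SO(4)$. The group diagram $H\subset K^\pm\subset G$ is computed in \cite[Section 2]{Zil07}. After conjugation it reads
\[
H=\langle(\mathbf i,-\mathbf i),(\mathbf j,\mathbf j)\rangle\cong Q_8,\qquad
K^+=\{(e^{3\mathbf i\theta},e^{\mathbf i\theta})\}H,\qquad
K^-=\{(e^{\mathbf k\theta},e^{3\mathbf k\theta})\}H .
\]
Let $E_1,E_2,E_3$ and $F_1,F_2,F_3$ be the bases $-\frac12(\mathbf i,\mathbf j,\mathbf k)$ of the two summands of $\mathfrak g$. The dual left-invariant forms $e_i,f_i$ satisfy
\[
de_i=e_j\wedge e_k,\qquad df_i=f_j\wedge f_k .
\]
Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

The planes $\langle E_i,F_i\rangle$ are the isotypic components of $H$, and none of them is fixed. Hence every invariant vector field on $M$ is normal to the orbits and vanishes on the two singular orbits. The automorphism
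\begin{equation}\label{eq:aut}
e_i\mapsto-f_{4-i},\qquad f_i\mapsto-e_{4-i}
\end{equation}
of $G$ preserves $H$ and exchanges $K^+$ with $K^-$.

Let $g_B$ be the homogeneous metric on $M$ with $\Ric=\frac38g_B$. Its connected isometry group is $\SO(5)$ \cite{Wol68}. We quote two further facts.
\begin{itemize}
\item[(B1)] Every homogeneous Einstein metric on $M$ is homothetic to $g_B$. This is read off from the classification of compact simply connected homogeneous Einstein seven-manifolds \cite{Nik04}, since $b_2(M)=0$ and $H^4(M;\mathbb Z)=\mathbb Z_{10}$.
\item[(B2)] The metric $g_B$ has no infinitesimal Einstein deformations \cite[Proposition 8.1]{AS12}. That is, a trace-free and divergence-free solution of the linearised equation $\Ric'(k)=\frac38k$ vanishes.
\end{itemize}
By (B2), \emph{every} smooth solution of $\Ric'(k)=\frac38k$ is a Lie derivative of $g_B$. Indeed, write $k=\mathcal L_Vg_B+\phi g_B+k_0$ with $k_0$ trace-free and divergence-free. The linearised scalar curvature equation and the Lichnerowicz--Obata theorem give $\phi=0$ \cite[Chapter 12]{Bes87}, and then $k_0=0$.

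\section{Invariant $\G$-structures on the regular part}\label{sec:regular}

\subsection{The evolution system}

Let $z_i,w_i$ be complex functions of $t$ with $p_i:=\im(\bar z_iw_i)>0$. They define invariant $\mathrm{SU}(3)$-structures on $G/H$ by
\[
\theta_i=z_ie_i+w_if_i,\qquad \Omega=\theta_1\wedge\theta_2\wedge\theta_3,\qquad
\omega=\sum p_i\,e_i\wedge f_i,\qquad g_t=\sum|\theta_i|^2 .
\]
Put $a_i=|z_i|$, $b_i=|w_i|$, $Z=z_1z_2z_3$, $W=w_1w_2w_3$ and $P=p_1p_2p_3$. Thus $P$ is the volume density of the orbit, and $\tr L=\dot P/P$. Up to sign, the coefficients of $\re\Omega$ are
\[
A=\re Z,\qquad B=\re W,\qquad X_i=-\re(z_iw_jw_k),\qquad Y_i=-\re(w_iz_jz_k).
\]
We collect them in a vector $q\in\R^8$ and set $U_i=X_i+Y_i$. The equations \eqref{eq:np} become $U_i=p_jp_k$ together with
\begin{equation}\label{eq:ev}
\dot A=-\im Z,\quad \dot B=-\im W,\quad
\dot X_i=p_i+\im(z_iw_jw_k),\quad \dot Y_i=-p_i+\im(w_iz_jz_k).
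\end{equation}

To express these in terms of $q$ alone, let $d_0=AB$ and $d_i=X_iY_i$, and define
\[
\gamma_i=\tfrac12(d_0+d_i-d_j-d_k),\qquad
\Gamma_i=\begin{pmatrix}AX_i+Y_jY_k&-\gamma_i\\-\gamma_i&BY_i+X_jX_k\end{pmatrix}.
\]
The three matrices $\Gamma_i$ have the same determinant
\[
\Delta=AX_1X_2X_3+BY_1Y_2Y_3+\tfrac12\sum_{0\le l<m\le3}d_ld_m-\tfrac14\sum_{l=0}^3d_l^2 .
\]
Let $\cH=\Delta-U_1U_2U_3$, and let $\cU\subset\R^8$ be the open set on which all the $U_i$ are positive and all the $\Gamma_i$ are positive definite.

\begin{lemma}\label{lem:ham}
Solutions of \eqref{eq:np} of the above form correspond to solutions in $\cU\cap\{\cH=0\}$ of the Hamiltonian system
\begin{equation}\label{eq:ham}
\frac{dA}{ds}=-\cH_B,\qquad\frac{dB}{ds}=\cH_A,\qquad
\frac{dX_i}{ds}=-\cH_{Y_i},\qquad\frac{dY_i}{ds}=\cH_{X_i},
\end{equation}
where $dt=P\,ds$. Moreover, $P^2=U_1U_2U_3$, $p_i=P/U_i$, and
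\begin{equation}\label{eq:metric}
\Gamma_i=U_i\begin{pmatrix}a_i^2&\re(\bar z_iw_i)\\ \re(\bar z_iw_i)&b_i^2\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Contracting $\re\Omega$ with $xE_1+yF_1$ gives the form $\re((xz_1+yw_1)\theta_2\wedge\theta_3)$, which we regard as a $2\times2$ matrix. Its determinant is $-p_2p_3|xz_1+yw_1|^2$. Computed from $q$, the same determinant is the quadratic form $-\Gamma_1(x,y)$. This proves \eqref{eq:metric} with $p_jp_k$ in place of $U_i$, and shows that $\Delta=P^2$.

Next we have Hitchin's formula, which identifies $P\im\Omega$ with the symplectic gradient of $\Delta$:
\[
P\im Z=\Delta_B,\quad P\im W=-\Delta_A,\quad P\im(z_iw_jw_k)=-\Delta_{Y_i},\quad P\im(w_iz_jz_k)=\Delta_{X_i}.
\]
Both sides transform in the same way under $\mathrm{GL}^+(2,\R)^3$, so it suffices to check this at $z_i=1$, $w_i=\I$. When $U_i=p_jp_k$ we have $\cH=0$ and $Pp_i=U_jU_k$, and so \eqref{eq:ev} is \eqref{eq:ham}.

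Conversely, let $q\in\cU\cap\{\cH=0\}$. Since $\Gamma_1$ is definite, the above pencil of matrices has rank one at two complex conjugate points. Therefore $q$ represents a form $\re(\theta_1\wedge\theta_2\wedge\theta_3)$. As the $\Gamma_i$ are positive, the $p_i$ have a common sign, which we make positive by conjugation. Finally, since $P^2=U_1U_2U_3$, we may rescale the $\theta_i$ by positive numbers with product $1$ to achieve $p_i=P/U_i$.
\end{proof}

The automorphism \eqref{eq:aut} acts on $q$ by the involution
\[
\iota:\quad A\leftrightarrow B,\qquad X_i\leftrightarrow Y_{4-i}.
\]
It preserves $\cH$ and $\cU$, reverses time in \eqref{eq:ham}, and exchanges $a_i$ with $b_{4-i}$.

\subsection{Four identities}

We shall use the abbreviations
\[
\delta_i=\frac{Y_i-X_i}{U_i},\qquad c_i=\frac{\gamma_i}{P},\qquad
J=\im Z=-\dot A,\qquad N=a_1^2+a_2^2+a_3^2,\qquad h=\tfrac52A-N .
\]

\begin{lemma}\label{lem:id}
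Every solution satisfies
\begin{align}
(\gamma_j+\gamma_k)^{\textstyle\cdot}&=-P\delta_i,\label{eq:id1}\\
PU_i^2\,\dot\delta_i&=2(\gamma_i\gamma_j+\gamma_i\gamma_k-\gamma_j\gamma_k),\label{eq:id2}\\
(PJ)^{\textstyle\cdot}&=Ph,\label{eq:id3}\\
|Z|^2\dot N&=A\sum_ic_i(a_j^2-a_k^2)^2-EJ,\label{eq:id4}
\end{align}
where $E=\sum_ia_i^2\bigl(a_j^2+a_k^2-a_i^2(1-c_jc_k)-a_j^2a_k^2\gamma_i/U_i^2\bigr)$.
\end{lemma}

\begin{proof}
The vector field \eqref{eq:ev} is the sum of two parts. One generates the rotation $\Omega\mapsto e^{\I\theta}\Omega$, which fixes the $\Gamma_i$ and $\Delta$. The other is $\dot X_i=p_i$, $\dot Y_i=-p_i$. Only the second part contributes to the derivative of $\gamma_j+\gamma_k=AB-X_iY_i$, and this gives \eqref{eq:id1}. In the same way,
\begin{equation}\label{eq:Ua}
(U_1a_1^2)^{\textstyle\cdot}=Ap_1-p_2Y_3-p_3Y_2 .
\end{equation}

For \eqref{eq:id2}, note that $PU_1^2\dot\delta_1=2(X_1\cH_{X_1}+Y_1\cH_{Y_1})$ and $\cH=0$, while
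\begin{align*}
X_1\cH_{X_1}+Y_1\cH_{Y_1}-\cH
&=\tfrac14(d_0^2+d_2^2+d_3^2-3d_1^2)+\tfrac12d_1(d_0+d_2+d_3)-\tfrac12(d_0d_2+d_0d_3+d_2d_3)\\
&=\gamma_1\gamma_2+\gamma_1\gamma_3-\gamma_2\gamma_3 .
\end{align*}

For \eqref{eq:id3}, we differentiate $PJ=\Delta_B=Y_1Y_2Y_3+\frac12A(d_1+d_2+d_3-d_0)$. The rotation contributes $PA$. By \eqref{eq:metric}, the other part contributes
\[
\sum p_i\bigl(\tfrac12A(Y_i-X_i)-Y_jY_k\bigr)=\sum p_iU_i\bigl(\tfrac12A-a_i^2\bigr)=P\bigl(\tfrac32A-N\bigr).
\]

Finally, by \eqref{eq:metric} we have $w_i/z_i=\lambda_i(\I-c_i)$, where $\lambda_i=p_i/a_i^2$. Since $Z=A+\I J$, this gives $Y_i=\lambda_i(c_iA+J)$, and \eqref{eq:ev} gives
\[
\dot U_1=A\bigl(\lambda_1-\lambda_2\lambda_3(c_2+c_3)\bigr)-J\bigl(\lambda_1c_1+\lambda_2\lambda_3(1-c_2c_3)\bigr).
\]
Substitute these into \eqref{eq:Ua} and divide by $U_1=\lambda_2\lambda_3|Z|^2/a_1^2$. The result is
\[
|Z|^2(a_1^2)^{\textstyle\cdot}=Aa_1^2\bigl(c_3(a_1^2-a_2^2)+c_2(a_1^2-a_3^2)\bigr)
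-Ja_1^2\bigl(a_2^2+a_3^2-a_1^2(1-c_2c_3)-a_2^2a_3^2\gamma_1/U_1^2\bigr),
\]
and the cyclic sum of this is \eqref{eq:id4}.
\end{proof}

\begin{lemma}\label{lem:const}
Suppose that on some interval $A$ is a positive constant, all $c_i\ge0$, and at least two of the $c_i$ are positive at each point. Then $a_1=a_2=a_3=\frac65$ and $A=(\frac65)^3$.
\end{lemma}

\begin{proof}
Here $J=0$, so $N=\frac52A$ is constant by \eqref{eq:id3}. By \eqref{eq:id4} the $a_i$ are equal. Then $A=|Z|=a_1^3$ and $3a_1^2=\frac52a_1^3$.
\end{proof}

\subsection{The homogeneous solution}\label{sec:berger}

Let $T=2\pi/\sqrt5$ and $\vartheta=\frac{\sqrt5}6(T-t)\in(0,\frac\pi3)$. Put $(\vartheta_1,\vartheta_2,\vartheta_3)=(\vartheta,\vartheta+\frac{4\pi}3,\vartheta+\frac{2\pi}3)$ and $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,1)$, and define
\[
y_i=-\cos\vartheta_i+\I\sqrt5\sin\vartheta_i,\qquad z_i=\tfrac35(y_i+2),\qquad w_i=\tfrac35\epsilon_i(y_i-2).
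\]
Comparison with the formulae for $B^7$ in \cite[Section 2]{Zil07} shows that $dt^2+g_t$ is $\frac{36}5$ times the normal homogeneous metric given there. Using $\sum y_i=0$ and $\sum y_jy_k=3$, we find
\begin{align*}
Z&=\tfrac{54}{125}(7-2\cos3\vartheta+\I\sqrt5\sin3\vartheta),&
z_iw_jw_k&=-\tfrac{27}{125}\epsilon_i(y_i^3+4y_i^2+11y_i+14),\\
W&=\tfrac{54}{125}(7+2\cos3\vartheta-\I\sqrt5\sin3\vartheta),&
w_iz_jz_k&=\tfrac{27}{125}\epsilon_i(y_i^3-4y_i^2+11y_i-14),
\end{align*}
and hence
\[
p_i=\tfrac{36\sqrt5}{25}\epsilon_i\sin\vartheta_i,\qquad
U_i=\tfrac{324}{125}\epsilon_i(4\cos^2\vartheta_i-1),\qquad
\delta_i=\tfrac23\cos\vartheta_i,\qquad
\gamma_i=\tfrac{125}{900}U_i^2 .
\]
The relations $U_i=p_jp_k$ and \eqref{eq:ev} follow by substitution. So this is a solution, and its metric is $g_B$. It satisfies $q(T-t)=\iota q(t)$, and both $\gamma_i>0$ and $J>0$ on $(0,T)$.

\section{Smooth extension over the singular orbits}\label{sec:singular}

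\subsection{Singular orbit with slope $(r,1)$}

Fix $r\in(1,3]$, $a>0$ and $\delta\in(-1,1)$, and put
\[
u=\frac{4ra^2}{1-\delta^2},\qquad\kappa=(r-1)au,\qquad n=\frac{r+1}{r-1}\ge2 .
\]
Let $q_*$ be the point
\begin{equation}\label{eq:qstar}
X_1=\tfrac12u(1-\delta),\quad Y_1=\tfrac12u(1+\delta),\quad A=Y_1/r,\quad B=rX_1,\quad X_2=X_3=Y_2=Y_3=0 .
\end{equation}
It is an equilibrium of \eqref{eq:ham} with $\cH=0$. There $U_1=u$, $\delta_1=\delta$, $AX_1=ua^2$, $BY_1=ur^2a^2$ and $\gamma_1=AB=X_1Y_1=ura^2$. In particular $\Gamma_1$ annihilates $rE_1+F_1$, which is the collapsing direction. We write
\[
S=X_2+X_3,\qquad R=Y_2+Y_3,\qquad\xi=X_2-X_3,\qquad\eta=Y_2-Y_3 .
\]

\begin{prop}\label{prop:local}
For each $\nu\in\R$ there is a solution $q_{r,a,\delta,\nu}(s)$ of \eqref{eq:ham}, depending analytically on the parameters, that lies in $\cU\cap\{\cH=0\}$ for large $s$ and converges to $q_*$ as $s\to\infty$. The limit is reached at a finite time $t=T$. As $\tau=T-t\to0$, the following hold locally uniformly in the parameters:
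\begin{gather}
\frac P\tau\to\kappa,\qquad \frac{U_2}\tau,\frac{U_3}\tau\to\frac\kappa{\sqrt u},\qquad
\frac{(S,R)}\tau\to2\sqrt u\,(ra-1,1-a),\qquad
\frac{\gamma_2}{\tau^2},\frac{\gamma_3}{\tau^2}\to\frac{\kappa\delta}4,\label{eq:as1}\\
a_1\to a,\qquad b_1\to ra,\qquad a_2^2,a_3^2\to\frac{2a}{1-\delta},\qquad b_2^2,b_3^2\to\frac{2ra}{1+\delta}.\label{eq:as2}
\end{gather}
Up to translation of $s$, these are the only solutions in $\cU$ that converge exponentially to $q_*$.
\end{prop}

\begin{proof}
The system is invariant under each of the sign changes $(S,R)\mapsto-(S,R)$ and $(\xi,\eta)\mapsto-(\xi,\eta)$. Its linearisation $\mathcal L$ at $q_*$ therefore has three blocks. The block acting on $(A,B,X_1,Y_1)$ is nilpotent, because $\cH$ restricts to $-\frac14(AB-X_1Y_1)^2$ there. The blocks acting on $(S,R)$ and on $(\xi,\eta)$ are
\[
u\begin{pmatrix}1-ra^2&1-r^2a^2\\a^2-1&ra^2-1\end{pmatrix},\qquad
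u\begin{pmatrix}-1-ra^2&r^2a^2-1\\1-a^2&1+ra^2\end{pmatrix},
\]
with eigenvalues $\pm\kappa$ and $\pm n\kappa$ respectively. The stable eigenvectors are
\[
v_1:\ (S,R)=2\sqrt u\,(ra-1,1-a),\qquad v_2:\ (\xi,\eta)=(-1-ra,1-a).
\]

We parametrise the stable manifold by Poincar\'e's method (compare \cite{CFL03}). We seek a series
\[
\Phi(x,y)=q_*+xv_1+yv_2+\sum_{l+m\ge2}\Phi_{lm}x^ly^m
\]
such that $\Phi(e^{-\kappa s}x,e^{-n\kappa s}y)$ solves \eqref{eq:ham}, and such that the two sign changes correspond to $x\mapsto-x$ and $y\mapsto-y$. The equation expresses $(\kappa(l+nm)+\mathcal L)\Phi_{lm}$ in terms of coefficients of lower order.

The $(S,R)$-block occurs only for $l$ odd and $m$ even, and then $l+nm\ge3$. The $(\xi,\eta)$-block occurs only for $l$ even and $m$ odd, and then $l+nm\ge n+2$. So the operators to be inverted have uniformly bounded inverses. Since the vector field is cubic, $\Phi-q_*$ is majorised by the analytic solution of $\mu=C(x+y+\mu^2+\mu^3)$ that vanishes at the origin. The constant $C$ is locally uniform in the parameters, even for nearby complex values. Hence $\Phi$ converges, and is analytic in all its variables.

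Let $q_{r,a,\delta,\nu}$ be the solution which, for large $s$, is
\begin{equation}\label{eq:param}
\Phi(x,\nu x^n),\qquad x=e^{-\kappa s}.
\end{equation}
It lies in $\{\cH=0\}$ because $\cH$ is conserved. As $n\ge2$, both $U_2/x$ and $U_3/x$ tend to $\kappa/\sqrt u$. So $P/x\to\kappa$ and $\tau/x\to1$. Substitution in the diagonal entries of $\Gamma_i/U_i$ gives \eqref{eq:as2}. Since $\det\Gamma_i=U_1U_2U_3>0$, the solution lies in $\cU$ for small $x$. The last limit in \eqref{eq:as1} follows from
\[
\gamma_2+\gamma_3=\int_t^TP\delta_1\,dt,\qquad\gamma_2-\gamma_3=\tfrac12(S\eta+R\xi)=O(x^3),
\]
where the first formula is \eqref{eq:id1}.

Finally, a solution converging exponentially to $q_*$ lies on the stable manifold, which is the image of $\Phi$. If it lies in $\cU$ then $U_2+U_3>0$, so its $x$-coordinate is positive.
\end{proof}

In particular, the solution of Section~\ref{sec:berger} belongs to this family, with $(r,a,\delta)=(3,\frac35,\frac23)$.

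\subsection{Singular orbit with slope $(3,1)$}

\begin{prop}\label{prop:smooth}
For $r=3$, the form $\varphi$ defined by $q_{3,a,\delta,\nu}$ extends to a smooth $\G$-structure across the singular orbit $G/K^+$, and depends smoothly on $(a,\delta,\nu)$. Moreover,
\begin{equation}\label{eq:p}
p_1=2a\tau+O(\tau^3),\qquad p_2+p_3=2\sqrt u+O(\tau^2),\qquad p_2-p_3=2\nu\tau+O(\tau^3).
\end{equation}
\end{prop}

\begin{proof}
Now $n=2$. By \eqref{eq:param} and the symmetries of $\Phi$, the functions $A,B,X_1,Y_1,\xi,\eta$ are analytic and even in $x$, while $S,R$ are odd. Then $P$ and $\tau$ are odd, so the same parities hold with respect to $\tau$. From
\[
p_1=P/U_1,\qquad p_2+p_3=U_1(S+R)/P,\qquad p_2-p_3=-U_1(\xi+\eta)/P
\]
we see that these three functions are odd, even and odd, with the leading terms \eqref{eq:p}.

Put $\rho=e_1-3f_1$, $\chi=2f_1$, $\mu_1=(e_2+\I e_3)\wedge(f_2-\I f_3)$ and $\mu_2=(e_2+\I e_3)\wedge(f_2+\I f_3)$. Then
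\[
\varphi=\tfrac12p_1\,\rho\wedge d\tau\wedge\chi+\rho\wedge(Ae_{23}-X_1f_{23})
+\tfrac12\chi\wedge\bigl((3A-Y_1)e_{23}+(B-3X_1)f_{23}\bigr)+\tfrac12(\Psi_1+\Psi_2),
\]
where $e_{23}=e_2\wedge e_3$, $f_{23}=f_2\wedge f_3$, and
\begin{align*}
\Psi_1&=\bigl(R\rho+\tfrac12(3R+S)\chi\bigr)\wedge\im\mu_1-(p_2+p_3)\,d\tau\wedge\re\mu_1,\\
\Psi_2&=\bigl(\eta\rho+\tfrac12(3\eta-\xi)\chi\bigr)\wedge\im\mu_2-(p_2-p_3)\,d\tau\wedge\re\mu_2 .
\end{align*}

We pull back to $G\times D^2$, which fibres over the disc bundle $G\times_{K^+}D^2$. The point $(g,\tau e^{\I\theta})$ maps to the point $g\exp(\frac\theta2(3E_1+F_1))H$ of the orbit at distance $\tau$. The pull-back fixes $\rho,e_{23},f_{23}$, replaces $\chi$ by $\chi+d\theta$, and multiplies $\mu_l$ by $e^{\I l\theta}$. Hence the forms
\[
\tau\,d\tau,\qquad\tau^2\chi,\qquad\tau\,d\tau\wedge\chi,\qquad\tau^l\mu_l,\qquad
\Theta_l=\tau^{l-1}(d\tau+\I\tau\chi)\wedge\mu_l\qquad(l=1,2)
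\]
are smooth across $\tau=0$.

The functions $3A-Y_1$ and $B-3X_1$ are even and vanish at $\tau=0$, so the first three terms of $\varphi$ are smooth. The formulae for $v_1$ and $v_2$ give $\frac12(3R+S)=2\sqrt u\,\tau+O(\tau^3)$ and $\frac12(3\eta-\xi)=2\nu\tau^2+O(\tau^4)$. Together with \eqref{eq:p}, this shows that $\Psi_1+2\sqrt u\re\Theta_1$ and $\Psi_2+2\nu\re\Theta_2$ are combinations of the forms
\[
\rho\wedge\im(\tau^l\mu_l),\qquad\tau^2\chi\wedge\im(\tau^l\mu_l),\qquad\tau\,d\tau\wedge\re(\tau^l\mu_l)
\]
with coefficients analytic in $\tau^2$ and the parameters. Thus $\varphi$ is smooth. Along $\tau=0$ it equals
\[
a\rho\wedge\Bigl(\tau\,d\tau\wedge\chi+\frac Aa\,e_{23}-\frac{X_1}a\,f_{23}\Bigr)-\sqrt u\re\Theta_1 ,
\]
which is the standard positive form because $AX_1/a^2=u$.
\end{proof}

\section{Reflection and compact solutions}\label{sec:compact}

Let $\mathcal D$ be the set of parameters $\mathbf p=(r,a,\delta,\nu,s)$ for which $q_{r,a,\delta,\nu}$ is defined on $[s,\infty)$ and lies in $\cU$ there. By Proposition~\ref{prop:local}, it is open in $(1,3]\times\R^4$. Define the shooting map
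\[
\cS:\mathcal D\to\R^4,\qquad
\cS(\mathbf p)=(A-B,\ X_1-Y_3,\ X_2-Y_2,\ X_3-Y_1)\big|_{q_{r,a,\delta,\nu}(s)} .
\]

If $\cS(\mathbf p)=0$, the solution meets $\Fix(\iota)$, and by uniqueness it is symmetric about that point. Its entire orbit then lies in $\cU$. We choose the origin of $t$ so that it is defined on $(0,T)$, with
\[
q(T-t)=\iota q(t).
\]
By \eqref{eq:riccati} we have $T\le4\pi$. The behaviour at $t=0$ is the image under $\iota$ of \eqref{eq:as1} and \eqref{eq:as2}.

When $r=3$, Proposition~\ref{prop:smooth} and the automorphism \eqref{eq:aut} show that $\varphi$ extends smoothly over both $G/K^+$ and $G/K^-$. So every zero of $\cS$ with $r=3$ defines an $\SO(4)$-invariant nearly parallel $\G$-structure on $M$. Let $\mathbf p_B$ be the zero given by Section~\ref{sec:berger}.

\subsection{Positive solutions}

\begin{defn}
A zero of $\cS$ is \emph{positive} if $\gamma_1,\gamma_2,\gamma_3\ge0$ and $J\ge0$ on $(0,T)$. The set of positive zeros is denoted by $\cZ$.
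\end{defn}

The set $\cZ$ contains $\mathbf p_B$ and is closed in $\mathcal D$. To interpret the definition, introduce the five angles
\[
\alpha=\arg Z,\qquad\beta=-\arg W,\qquad\psi_i=\arctan c_i=\arg(w_i/z_i)-\tfrac\pi2 .
\]
By \eqref{eq:qstar}--\eqref{eq:as2}, we may choose continuous branches such that $(\alpha,\beta,\psi_1,\psi_2,\psi_3)\to(0,0,\frac\pi2,0,0)$ as $t\to T$. Since $W=Z\prod(w_i/z_i)$, it follows that
\begin{equation}\label{eq:angles}
\alpha+\beta+\psi_1+\psi_2+\psi_3=\tfrac\pi2 .
\end{equation}

\begin{lemma}\label{lem:bounds}
For a positive zero, all five angles lie in $[0,\frac\pi2]$, and
\[
A\ge0,\qquad|\delta_i|\le1,\qquad\frac1r\le a\le1,\qquad0\le\delta\le\frac{r^2-1}{r^2+1}.
\]
\end{lemma}

\begin{proof}
We have $\psi_i\ge0$ and $|Z|\sin\alpha=J\ge0$. By symmetry, $|W|\sin\beta=\dot B\ge0$. So $\alpha,\beta\in[0,\pi]$ by continuity, and the first claim follows from \eqref{eq:angles}. Consequently
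\[
A=|Z|\cos\alpha,\qquad X_i=a_ib_jb_k\sin(\beta+\psi_i),\qquad Y_i=b_ia_ja_k\sin(\alpha+\psi_i)
\]
are non-negative, and $|\delta_i|\le1$. The limits of $S/\tau$, $R/\tau$ and $\gamma_2/\tau^2$ in \eqref{eq:as1} give $ra\ge1$, $a\le1$ and $\delta\ge0$. Lastly, $A(T)\le A(0)=B(T)$, which by \eqref{eq:qstar} says that $1+\delta\le r^2(1-\delta)$.
\end{proof}

\begin{prop}\label{prop:open}
Every positive zero has $\delta>0$, and $\cZ$ is open in $\cS^{-1}(0)$.
\end{prop}

\begin{proof}
We show that the inequalities defining $\cZ$ are strict, both in the interior and to leading order at the ends.

\emph{The functions $\gamma_i$.} By \eqref{eq:id1}, $2\dot\gamma_i=P(\delta_i-\delta_j-\delta_k)$. By \eqref{eq:id2}, there is therefore a smooth function $\phi_i$ on $(0,T)$ such that
\[
\Bigl(\frac{\dot\gamma_i}P\Bigr)^{\textstyle\cdot}+\phi_i\gamma_i=-\frac{\gamma_j\gamma_k}P\bigl(U_1^{-2}+U_2^{-2}+U_3^{-2}\bigr)\le0 .
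\]
By the strong maximum principle, each $\gamma_i$ is either positive or identically zero. Since $\gamma_1(T)=\gamma_3(0)>0$, both $\gamma_1$ and $\gamma_3$ are positive. The equation for $i=2$ then rules out $\gamma_2\equiv0$.

Near $t=T$ we have $\gamma_1>\gamma_2$, so $\dot\delta_1>0$ by \eqref{eq:id2}. For such $t$,
\[
0<\gamma_2+\gamma_3=\int_t^TP\delta_1\,dt<\delta\int_t^TP\,dt,
\]
and hence $\delta>0$.

\emph{The function $J$.} By \eqref{eq:as1}, \eqref{eq:as2} and their images under $\iota$, the $a_i$ are bounded above and away from zero on $(0,T)$, and $c_jc_k$ and $\gamma_i/U_i^2$ are bounded. So $E/|Z|^2$ is bounded. As $A,c_i\ge0$, the identities \eqref{eq:id3} and \eqref{eq:id4} give
\[
(PJ)^{\textstyle\cdot}=Ph,\qquad\dot h=-\tfrac52J-\dot N\le CJ .
\]
Suppose that $PJ$ and $h$ both vanish at some $t_0\in[0,T]$. Integrating twice from $t_0$, in either direction, yields
\[
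0\le J(t)\le\frac C{P(t)}\Bigl|\int_{t_0}^tP\Bigr|\,\Bigl|\int_{t_0}^tJ\Bigr| .
\]
The factor $|\int_{t_0}^tP|/P(t)$ is locally bounded on $(0,T)\cup\{t_0\}$, so $J\equiv0$ by Gronwall's inequality. Lemma~\ref{lem:const} then gives $a_1\equiv\frac65$, which contradicts $a\le1$.

No such $t_0$ therefore exists. An interior zero of $J$ would be a minimum of $PJ$ and thus a zero of $h$, so $J>0$ on $(0,T)$. Since $PJ$ vanishes at both ends, $h(0)$ and $h(T)$ are non-zero. By \eqref{eq:id3},
\[
J/t\to\tfrac12h(0)\quad\text{as }t\to0,\qquad J/\tau\to-\tfrac12h(T)\quad\text{as }t\to T,
\]
and both limits must be positive.

These two limits, and the positive limits of $\gamma_1$, $\gamma_2/\tau^2$ and $\gamma_3/\tau^2$ at $t=T$, are attained locally uniformly on $\cS^{-1}(0)$. So for all nearby zeros, $\gamma_i$ and $J$ are positive within a fixed distance of the two ends. On the remaining compact interval they are positive by continuity.
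\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:r1}
The slope $r$ is bounded away from $1$ on $\cZ$.
\end{lemma}

\begin{proof}
Suppose that $r\to1$ along a sequence in $\cZ$. By Lemma~\ref{lem:bounds}, $a\to1$ and $\delta\to0$, so $u\to4$. By \eqref{eq:qstar}, the values of $A$ and $B$ at both ends tend to $2$. Since these functions are monotone, $A,B\to2$ uniformly.

Let $V=\int_0^TP\,dt$. By \eqref{eq:id1} and $|\delta_1|\le1$,
\[
V\ge\int_0^TP\delta_1\,dt=\gamma_3(0)=ura^2\longrightarrow4 .
\]
Integrating \eqref{eq:id3} and using the symmetry, we also have, far along the sequence,
\[
\int_0^TP\sum(a_i^2+b_i^2)\,dt=5\int_0^TPA\,dt\le11V .
\]
The set where $P\ge V/(2T)$ carries at least half of the measure $P\,dt$. Hence there is a time at which
\[
\sum(a_i^2+b_i^2)\le22\qquad\text{and}\qquad P\ge\frac V{2T}\ge\frac3{8\pi}.
\]
These inequalities confine $q$ to a compact subset of $\cU$. Near these times, a subsequence therefore converges to a solution on a short interval.

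The limit has $A\equiv B\equiv2$, so $\alpha=\beta=0$. Its angles $\psi_i$ lie in $[0,\frac\pi2)$ and have sum $\frac\pi2$, so at least two of them are positive. Lemma~\ref{lem:const} gives $A=(\frac65)^3\ne2$, a contradiction.
\end{proof}

\begin{prop}\label{prop:compact}
The set $\cZ$ is compact.
\end{prop}

\begin{proof}
Take a sequence in $\cZ$. By Lemmas~\ref{lem:bounds} and \ref{lem:r1}, we may assume that $(r,a,\delta)$ converges in $(1,3]\times(0,\infty)\times(-1,1)$.

We first bound $\nu$. At $\Phi(0,y)$ we have $S=R=0$ and $\xi+\eta=-(r+1)ay+O(y^3)$, so $U_2U_3<0$ for small $y\ne0$. Hence there are $x_0,y_0>0$, uniform along the sequence, such that $\Phi(x,\pm y_0)\notin\cU$ for $0\le x\le x_0$. The whole orbit \eqref{eq:param} lies in $\cU$, so $|\nu|x_0^n<y_0$. We may thus assume that $\nu$ converges.

By Proposition~\ref{prop:local}, there is now a fixed $s_0$ such that the points $q(s_0)$ converge in $\cU$ and $X_3<Y_1$ on $[s_0,\infty)$. The latter inequality shows that $s<s_0$. Equivalently, the time $t_0$ corresponding to $s_0$ exceeds $T/2$. By symmetry $\tr L=0$ at $T/2$, so \eqref{eq:riccati} gives
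\[
\int_{T/2}^{t_0}|L|^2\,dt\le-\tr L(t_0)\le C .
\]
As $T\le4\pi$, the integral of $|L|$ is bounded too. The metrics $g_t$ for $t\in[T/2,t_0]$ are therefore uniformly equivalent to $g_{t_0}$. So $q$ remains in a fixed compact subset of $\cU$ on this interval, and $s_0-s=\int_{T/2}^{t_0}dt/P$ is bounded. A subsequence thus converges in $\mathcal D$, and $\cZ$ is closed in $\mathcal D$.
\end{proof}

\subsection{The inhomogeneous solution}

\begin{prop}\label{prop:nondeg}
The derivative of $\cS$ at $\mathbf p_B$ with respect to $(a,\delta,\nu,s)$ is invertible.
\end{prop}

\begin{proof}
Let $\mathbf p_\varepsilon$ be a path through $\mathbf p_B$ with $r=3$, whose velocity lies in the kernel. Let $\ell_\varepsilon$ be the distance from the shooting point to the singular orbit. We use Proposition~\ref{prop:smooth} and rescale the discs radially. This gives a smooth family of Einstein metrics
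\[
g_\varepsilon=(\ell_\varepsilon/\ell_0)^2dt^2+g_{t,\varepsilon}
\]
on the half $\{t\ge T/2\}$ of $M$. Put $k=\partial_\varepsilon g_\varepsilon$, $v=\partial_\varepsilon q_\varepsilon$ and $c=\partial_\varepsilon\log\ell_\varepsilon$, all at $\varepsilon=0$.

If we write the evolution system as $\dot q=F(q)$, then $\dot v=dF(q)v+cF(q)$. This equation is invariant under $v(t)\mapsto\iota v(T-t)$, and $v(T/2)\in\Fix(\iota)$ by hypothesis. So $v$ extends smoothly by reflection. Hence $k$ extends to a smooth invariant solution of $\Ric'(k)=\frac38k$ on $M$.

By (B2) we have $k=\mathcal L_Vg_B$, and by averaging we may take $V$ to be invariant. Then $V=\phi(t)\partial_t$ with $\phi(0)=\phi(T)=0$. The $dt^2$-component of $k$ gives $\dot\phi=c$. Thus $c=0$, $V=0$ and $k=0$.

Now $p_i^2$ is the determinant of $g_t$ on $\langle E_i,F_i\rangle$, so the $p_i$ are stationary in $\varepsilon$. By \eqref{eq:p}, so are $a$, $u$ and $\nu$, and therefore also $\delta$, because $\delta\ne0$. Finally, $c=0$ shows that $s$ is stationary.
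\end{proof}

\begin{prop}\label{prop:inhom}
If $\mathbf p\in\cZ$ has $r=3$ and its metric $g$ is homogeneous, then $\mathbf p=\mathbf p_B$.
\end{prop}

\begin{proof}
By (B1) there is an isometry $(M,g)\to(M,g_B)$. It conjugates $\SO(4)$ into $\SO(5)$, where all subgroups isomorphic to $\SO(4)$ are conjugate. We may therefore assume that it is equivariant up to an automorphism of $G$. It then maps orbits to orbits, so the two solutions have the same $T$.

The numbers $p_i(t)$ are the area factors of $g_t$ on the three isotypic planes of the isotropy group, relative to the Killing form. So the unordered triple $\{p_1(t),p_2(t),p_3(t)\}$, which is symmetric under $t\mapsto T-t$, is the same for both solutions. By analyticity the functions agree up to a fixed permutation. This permutation is trivial, since only $p_1$ vanishes at $T$ and only $p_3$ vanishes at $0$. By \eqref{eq:p} and $\delta>0$, the parameters $a,\delta,\nu$ agree, and then $T$ determines $s$.
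\end{proof}

We are now in a position to prove the theorem.

\begin{thm}\label{thm:main}
The Berger space $\SO(5)/\SO(3)$ admits a smooth complete nearly parallel $\G$-structure that is invariant under the cohomogeneity-one action of $\SO(4)$ and whose metric is not homogeneous.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:open} and \ref{prop:compact}, $\cZ$ has an open neighbourhood $\mathcal W$ in $\mathcal D$ whose closure is compact and contains no other zeros of $\cS$. Let $\mathcal W_r\subset\R^4$ be its slice at slope $r$. By homotopy invariance, the Brouwer degree
\[
\deg\bigl(\cS(r,\cdot),\mathcal W_r,0\bigr)
\]
is independent of $r\in(1,3]$. It vanishes for $r$ close to $1$, where $\mathcal W_r$ is empty.

If $\mathbf p_B$ were the only zero in $\mathcal W_3$, the degree would be $\pm1$ by Proposition~\ref{prop:nondeg}. So there is a second zero $\mathbf p\in\cZ$ with $r=3$. It defines a smooth invariant nearly parallel $\G$-structure on the compact manifold $M$, and the metric is inhomogeneous by Proposition~\ref{prop:inhom}.
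\end{proof}

\begin{rem}
The structure is proper, by the argument used in \cite{SS26}. Since $M$ is simply connected and is not a sphere, its space of Killing spinors has dimension at most $3$. The group $G$ fixes the spinor that defines $\varphi$, and so acts trivially on this space. A second Killing spinor would then give an invariant vector field without zeros, and $M$ has none.
\end{rem}

\begin{rem}
In our normalisation, the solution certified in \cite{SS26} has $a\approx0.525$ and $\delta\approx0.325$, within the range allowed by Lemma~\ref{lem:bounds}. The degree argument gives no uniqueness, and we do not claim to have proved that the two solutions coincide.
\end{rem}

\end{document}
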